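\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{sakai}{Sakai's theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\eqpot}{\check{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bulk}{\operatorname{bulk}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[The density theorem for weighted Fekete sets]{A short proof of the density theorem\\ for weighted Fekete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Ameur's density theorem for weighted Fekete sets from the maximum principle and Harnack's inequality. The proof needs no translation invariance hypothesis, and it bounds the discrepancy by the perimeter throughout the droplet.
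\end{abstract}

\maketitle

Let $Q$ be an external potential on $\C$. An $n$-\emph{Fekete set} is a configuration $\calF_n=\{\zeta_j\}_1^n$ for which the energy
\[
H_n=\sum_{j\ne k}\log\frac1{|\zeta_j-\zeta_k|}+n\sum_{j=1}^nQ(\zeta_j)
\]
is as small as possible. On the macroscopic scale, Fekete sets follow the \emph{equilibrium measure} $\sigma$, the probability measure which minimizes
\[
\iint\log\frac1{|\zeta-\eta|}\,d\mu(\zeta)\,d\mu(\eta)+\int Q\,d\mu .
\]
Its support $S$ is a compact set, called the \emph{droplet}, and $d\sigma=\chi_S\,\Delta Q\,dA$; see \cite{HM,ST}.

Ameur's density theorem \cite{A} describes Fekete sets on the microscopic scale $n^{-1/2}$. They are uniformly separated, and their normalized density is $1$ in the bulk, $1/2$ at the regular boundary and $0$ at singular boundary points. The proof in \cite{A} rests on sampling and interpolation, concentration operators, and scaling limits of correlation kernels.

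This note gives a proof which uses none of these. We show that the electric field of the signed measure $\sum\delta_{\zeta_j}-n\sigma$ is bounded, in microscopic units, away from the points. By Gauss's law, the number of points in a set then differs from its $n\sigma$-measure by a boundary term, and the three densities are found by computing areas.

\subsection*{Notation}
We keep the normalizations of \cite{A}. Thus $\Delta=\partial\bar\partial$ is a quarter of the usual Laplacian, $dA=dx\,dy/\pi$, and $|E|=\int_EdA$. Functions act as distributions through $dA$, so that $\Delta\log|z|^2=\delta_0$. Open and closed disks are written $D(a,r)$ and $\bar D(a,r)$. The letter $C$ stands for absolute constants, and $a\asymp b$ means that $a/b$ stays between two positive constants.

\section{Introduction; main results}

\subsection{The external potential}
Our assumptions are those of \cite{A}. The function $Q:\C\to\R\cup\{+\infty\}$ is lower semicontinuous, and
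$\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|^2>1$. The interior of $\Sigma_0=\{Q<\infty\}$ is dense in $\Sigma_0$ and contains $S$. On this interior $Q$ is real-analytic, and $\Delta Q>0$ near $S$.

By Frostman's theorem \cite[Theorem I.1.3]{ST}, there is a constant $\gamma$ such that the \emph{obstacle function}
$\eqpot(\zeta)=\int\log|\zeta-\eta|^2\,d\sigma(\eta)+\gamma$ satisfies\footnote{Frostman's theorem gives the inequality outside a polar set, hence on all of $\Int\Sigma_0$ by continuity. That there is no exceptional point on $\partial\Sigma_0$ either is part of the setting of \cite[Section 6.2]{A}. We need this only at the Fekete points. It is therefore automatic for Fekete sets lying in $S$, which are the only ones considered in \cite{A}.}
\begin{equation}\label{frost}
\eqpot\le Q\quad\text{on }\C,\qquad\qquad \eqpot=Q\quad\text{on }S.
\end{equation}
Since $\sigma$ has a bounded density with compact support, $\eqpot$ is of class $C^1$. Moreover $\Delta\eqpot=\chi_S\Delta Q$, and $\eqpot(\zeta)=\log|\zeta|^2+O(1)$ as $\zeta\to\infty$.

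\subsection{Droplets}\label{drop}
The statement of the density theorem presupposes Sakai's classification of boundary points, which we use in the following form (see Section \ref{sak}). Let $p_*\in\partial S$. After a rigid motion taking $p_*$ to $0$, the droplet is given near $0$ by one of the conditions
\begin{align*}
&y\le g_+(x)&&(\text{\emph{regular point}}),\\
&g_-(x)\le y\le g_+(x),\quad x\ge0&&(\text{\emph{cusp}}),\\
&g_-(x)\le y\le g_+(x)&&(\text{\emph{double point}}).
\end{align*}
Here $g_\pm$ are $C^1$-functions with $g_\pm(0)=g_\pm'(0)=0$. Cusps and double points are called \emph{singular}. For each of them there is an integer $\nu\ge3$, its \emph{type}, such that
\begin{equation}\label{width}
g_+(x)-g_-(x)\asymp|x|^{\nu/2},\qquad x\to0 .
\end{equation}
By \eqref{width}, the points of $S$ at depth $\asymp n^{-1/2}$ which are nearest to $p_*$ lie at distance $\asymp n^{-1/\nu}$ from it. This is the property by which the type is defined in \cite{A}.

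\subsection{Regimes}
A \emph{moving point} is a sequence $p=(p_n)$ in $S$.

\begin{defn}
We write
\begin{enumerate}[label=(\roman*)]
\item $p\in\bulk S$ if $\sqrt n\,\dist(p_n,\partial S)\to\infty$;
\item $p\in\partial^*S$ if $\sqrt n\,\dist(p_n,\partial S)$ is bounded and $n^{1/\nu}|p_n-p_*|\to\infty$ for every singular point $p_*$, where $\nu$ is the type of $p_*$;
\item $p\in\partial'S$ if $n^{1/\nu}|p_n-p_*|$ is bounded for some singular point $p_*$ of type $\nu$.
\end{enumerate}
\end{defn}

\subsection{Beurling--Landau densities}
Let $\calF=\{\calF_n\}$ be a family of Fekete sets. For a moving point $p$ and a number $L\ge1$, put
\[
r_n=\frac1{\sqrt{n\Delta Q(p_n)}},\qquad A_n=D(p_n,Lr_n),\qquad N_n=\#(\calF_n\cap A_n).
\]
The upper and lower densities of $\calF$ at $p$ are
\[
D^+(\calF,p)=\limsup_{L\to\infty}\limsup_{n\to\infty}\frac{N_n}{L^2},\qquad
D^-(\calF,p)=\liminf_{L\to\infty}\liminf_{n\to\infty}\frac{N_n}{L^2}.
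\]
When they agree, their value is denoted $D(\calF,p)$. The \emph{asymptotic separation constant} is
\[
\Delta(\calF)=\liminf_{n\to\infty}\,\min_{j\ne k}\sqrt{n\Delta Q(\zeta_k)}\,|\zeta_j-\zeta_k|,\qquad \calF_n=\{\zeta_j\}_1^n.
\]
The density theorem consists of four statements.

\begin{mth}\label{T1} $\Delta(\calF)\ge1$.\end{mth}

\begin{mth}\label{T2} $D(\calF,p)=1$ for $p\in\bulk S$.\end{mth}

\begin{mth}\label{T3} $D(\calF,p)=1/2$ for $p\in\partial^*S$.\end{mth}

\begin{mth}\label{T4} $D(\calF,p)=0$ for $p\in\partial'S$.\end{mth}

The last three will be deduced from a single estimate. Write
\[
M=\max_S\Delta Q,\qquad \eps_n=1/\sqrt{nM}.
\]

\begin{mth}\label{T5}
There is an absolute constant $C$ such that, for every $n$, every $n$-Fekete set $\calF_n$ and every bounded Borel set $\Omega\subset\C$,
\[
\bigl|\,\#(\calF_n\cap\Omega)-n\sigma(\Omega)\,\bigr|\le C\,\eps_n^{-2}\,\bigl|\{\zeta:\dist(\zeta,\partial\Omega)<2\eps_n\}\bigr| .
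\]
In particular, for a disk of radius $R$ the left side is at most $C(1+R/\eps_n)$.
\end{mth}

\subsubsection*{Comments}
In \cite{A}, Theorem \ref{T1} is stated with $1/\sqrt e$ in place of $1$, and Theorem \ref{T3} carries the further hypothesis that all limiting correlation kernels are translation invariant. The method of that paper comes from Ameur and Ortega-Cerd\`a \cite{AOC}, who treated the bulk, and also the boundary when $Q=|\zeta|^2$.

For connected droplets without singular points, Ameur and Romero \cite{AR} removed the hypothesis by means of the boundary universality theorem of Hedenmalm and Wennman \cite{HW}. In the same setting, Marceca and Romero \cite{MR} bounded the discrepancy in a disk of radius $L/\sqrt n$ by $O(L\sqrt{\log L}\,\log\log L)$ as $n\to\infty$. They obtained $O(L)$ for disks whose distance from the boundary exceeds a large multiple of $n^{-1/2}\log n$. Both \cite{AR} and \cite{MR} also cover Coulomb gases at low positive temperature, which we do not consider. Earlier bounds of perimeter order are due to Rota Nodari and Serfaty \cite{RS}, for squares well inside the droplet, by energy comparison and screening, and to Lev and Ortega-Cerd\`a \cite{LOC}, on compact manifolds, by Bergman kernel estimates. Theorem \ref{T5} gives the perimeter order up to the boundary, singular points included.

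Several ingredients below are known. Lemma \ref{max} is the classical bound for weighted Lagrange polynomials at Fekete points; compare \cite[Chapter III]{ST}. Lemma \ref{sep}, and with it the constant $1$ in Theorem \ref{T1}, is an unpublished argument of Lieb, presented in \cite{RS,LRY}. Lieb, Rougerie and Yngvason \cite{LRY} developed it into a sharp \emph{upper} bound for the density, and Thoma \cite{T} has a related maximum principle at positive temperature. The passage from the field to the discrepancy by Gauss's law is also standard; see \cite[Section 4.4]{Se}. The step which I have not found in the literature is the pointwise bound for the field in Proposition \ref{field}.

\section{Preparations}

\subsection{Rescaling}
Fix $n$ and a Fekete set $\{\zeta_j\}_1^n$. Its points are distinct, since its energy is finite. We take $\eps_n$ as the unit of length and put $z_j=\zeta_j/\eps_n$,
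\[
u(z)=\sum_{j=1}^n\log|z-z_j|^2-n\eqpot(\eps_nz),\qquad
u_k(z)=\sum_{j\ne k}\log|z-z_j|^2-n\eqpot(\eps_nz).
\]
Thus $u=u_k+\log|z-z_k|^2$. The function $u$ is bounded near infinity, and
\begin{equation}\label{poisson}
\Delta u=\sum_{j=1}^n\delta_{z_j}-\rho,\qquad\text{where}\quad \rho(z)=\frac{(\chi_S\Delta Q)(\eps_nz)}{M}\in[0,1].
\end{equation}
The measure $\rho\,dA$ is the image of $n\sigma$ under the rescaling.

\subsection{Moving one point}
The minimality of $H_n$ is used only through the next lemma.

\begin{lem}\label{max}
For each $k$ we have $u_k\le u_k(z_k)$ on $\C$.
\end{lem}

\begin{proof}
Moving $\zeta_k$ to another position cannot lower $H_n$. Hence, for all $z$,
\[
\sum_{j\ne k}\log|z-z_j|^2-nQ(\eps_nz)\le\sum_{j\ne k}\log|z_k-z_j|^2-nQ(\eps_nz_k).
\]
By \eqref{frost}, the right side is at most $u_k(z_k)$, and the left side equals $u_k(z)$ when $z\in\eps_n^{-1}S$. This proves the inequality on $\eps_n^{-1}S$. Outside that set $u_k$ is subharmonic, and it tends to $-\infty$ at infinity, so the maximum principle gives the rest.
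\end{proof}

\begin{lem}[Lieb]\label{sep}
If $\rho\le r^{-2}$ on $D(z_k,r)$, then this disk contains no $z_j$ with $j\ne k$. In particular, $|z_j-z_k|\ge1$ whenever $j\neq k$.
\end{lem}

\begin{proof}
Let $b=t-1-\log t$, where $t=|z-z_k|^2/r^2$. Then $b$ is positive in the disk and zero on its boundary, and $\Delta b=r^{-2}-\delta_{z_k}$. For $j\ne k$, the singularities of $u_j$ and $b$ at $z_k$ cancel, and $u_j+b$ is subharmonic in the disk. By Lemma \ref{max} it is at most $u_j(z_j)$ on the boundary, hence also inside. Thus $u_j<u_j(z_j)$ in the disk, which therefore does not contain $z_j$.
\end{proof}

\subsection{Harnack's inequality}
We need the following standard version.

\begin{lem}\label{harnack}
Let $0<r\le1$, and let $v\ge0$ be a $C^1$-function on $D(a,2r)$ with $|\Delta v|\le1$ in the sense of distributions. Then
\[
v(z)+r|\nabla v(z)|\le C\,(1+v(w)),\qquad z,w\in\bar D(a,r).
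\]
\end{lem}

\begin{proof}
Replacing $v$ by $v(a+rz)$, we may take $a=0$ and $r=1$. The function $g(z)=\int_{D(0,2)}\log|z-\eta|^2\,\Delta v(\eta)\,dA(\eta)$ satisfies $|g|+|\nabla g|\le C_0$ on $D(0,2)$, with $C_0$ absolute. So $h=v-g+C_0$ is harmonic and nonnegative there. Poisson's formula gives $h(z)+|\nabla h(z)|\le Ch(w)$ for $|z|,|w|\le1$, and the lemma follows.
\end{proof}

\section{The field of a Fekete set}

\subsection{A pointwise bound}
By Lemma \ref{sep}, the disks $D_k=D(z_k,1/2)$, $1\le k\le n$, are disjoint.

\begin{prop}\label{field}
We have $|\nabla u(z)|\le C/|z-z_k|$ in $D_k$, and $|\nabla u|\le C$ outside the union of the $D_k$.
\end{prop}

\begin{proof}
On $D(z_k,1)$ the function $u_k(z_k)-u_k$ is nonnegative, has Laplacian $\rho$, and vanishes at the center. Lemma \ref{harnack} gives
\begin{equation}\label{near}
u_k\ge u_k(z_k)-C\quad\text{and}\quad|\nabla u_k|\le C\qquad\text{in }D_k.
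\end{equation}
This proves the first assertion.

Now fix a point $z_0$ outside all the $D_k$. We place an extra charge there, that is, we consider
\[
U(z)=u(z)+\log|z-z_0|^2\qquad\text{on}\quad E=\C\setminus\bigcup_{k=0}^nD(z_k,1/8).
\]
Away from $z_0,\ldots,z_n$ the function $U$ is continuous and superharmonic, and it tends to $+\infty$ at infinity. Its minimum $m$ over $E$ is therefore attained at a boundary point $w$:
\[
U(w)=m,\qquad |w-z_k|=1/8\quad\text{for some }k\in\{0,1,\ldots,n\}.
\]
The circle $|z-z_0|=1/4$ lies in $E$, and on it $u\ge U\ge m$. Since $u$ is superharmonic in $D(z_0,1/2)$, it follows that
\begin{equation}\label{lower}
u\ge m\qquad\text{in }D(z_0,1/4).
\end{equation}

We claim that $u\le m+C$ at some point of $\bar D(z_0,1/8)$. If $k=0$, then $w$ is such a point, because $u(w)=m+\log64$. If $k\ge1$, then $z_0$ is such a point. Indeed, Lemma \ref{max} and \eqref{near} give $u_k(z_0)\le u_k(z_k)\le u_k(w)+C$, while $|z_0-z_k|\le2|z_0-w|$. Hence
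\begin{align*}
u(z_0)&=u_k(z_0)+\log|z_0-z_k|^2\\
&\le u_k(w)+\log|z_0-w|^2+C=m+\log64+C .
\end{align*}

By \eqref{lower}, Lemma \ref{harnack} applies to $v=u-m$ with $a=z_0$ and $r=1/8$. In view of the claim, it yields $|\nabla u(z_0)|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
Let $\omega=\eps_n^{-1}\Omega$ and $\Gamma_t=\{z:\dist(z,\partial\omega)<t\}$. We have to show that the number of $z_j$ in $\omega$ differs from $\int_\omega\rho\,dA$ by at most $C|\Gamma_2|$. The functions
\[
\fii_-(z)=\min\{1,\dist(z,\C\setminus\omega)\},\qquad \fii_+(z)=\max\{0,1-\dist(z,\omega)\}
\]
are $1$-Lipschitz, have compact support, and satisfy $\fii_-\le\chi_\omega\le\fii_+$. Outside $\Gamma_1$ they coincide with $\chi_\omega$, and their gradients vanish almost everywhere there. As $\nabla u$ is locally integrable, we can test \eqref{poisson} against them:
\[
\sum_j\fii_\pm(z_j)-\int\fii_\pm\,\rho\,dA=-\frac14\int\nabla\fii_\pm\cdot\nabla u\,dA .
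\]
Consequently,
\[
\Bigl|\,\#\{j:z_j\in\omega\}-\int_\omega\rho\,dA\,\Bigr|\le\int_{\Gamma_1}\bigl(1+|\nabla u|\bigr)\,dA .
\]
By Proposition \ref{field}, the integrand is at most $C$ outside the disks $D_k$, and its integral over $D_k$ is at most $C|D_k|$. The disks $D_k$ which meet $\Gamma_1$ are disjoint and lie in $\Gamma_2$. So the right side is at most $C|\Gamma_2|$. \qed

\section{The density theorem}

\subsection{Proof of Theorem \ref{T1}}
We first check that $\calF_n\subset S$ for all large $n$. Suppose that $\zeta_k$ lies in a component $G$ of $\C\setminus S$. By Lemma \ref{max} and the maximum principle, $u_k$ is constant on $\eps_n^{-1}G$, so that
\[
\partial\eqpot(\zeta)=\frac1n\sum_{j\ne k}\frac1{\zeta-\zeta_j},\qquad\zeta\in G.
\]
The left side does not depend on $n$, and the right side is a rational function with exactly $n-1$ poles. Hence a given $G$ can occur for at most one $n$. There are only finitely many components $G$, because $\partial S$ is compact and, by Section \ref{drop}, each of its points has a neighbourhood meeting at most two of them.

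Now fix $\theta\in(0,1)$, let $n$ be large, and put $r=\theta\sqrt{M/\Delta Q(\zeta_k)}$. These radii are bounded independently of $n$ and $k$, and $\log\Delta Q$ is uniformly continuous on $S$. For all large $n$ and all $k$ we therefore have $\rho\le\Delta Q(\zeta_k)/(\theta^2M)=r^{-2}$ on $D(z_k,r)$. By Lemma \ref{sep},
\[
|\zeta_j-\zeta_k|\ge r\eps_n=\theta/\sqrt{n\Delta Q(\zeta_k)},\qquad j\ne k .
\]
Thus $\Delta(\calF)\ge\theta$, and we let $\theta\to1$. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $p$ be any moving point, and note that $r_n\asymp\eps_n\asymp n^{-1/2}$. Theorem \ref{T5} gives $N_n=n\sigma(A_n)+O(L)$. The continuity of $\Delta Q$ gives $n\sigma(A_n)=(1+o(1))\,r_n^{-2}|S\cap A_n|$. Since $|A_n|=L^2r_n^2$, we obtain
\begin{equation}\label{area}
\frac{N_n}{L^2}=\frac{|S\cap A_n|}{|A_n|}+O(1/L)+o(1).
\end{equation}
Here and below, $O$-constants are independent of $n$ and $L$, and $o(1)$ refers to $n\to\infty$ with $L$ fixed.

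If $p\in\bulk S$, then $A_n\subset S$ for large $n$, and \eqref{area} shows that $D(\calF,p)=1$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $q_n$ be a point of $\partial S$ nearest to $p_n$, and put $B_n=D(q_n,Lr_n)$. Since $|p_n-q_n|=O(r_n)$, replacing $A_n$ by $B_n$ changes the area ratio in \eqref{area} by $O(1/L)$. It is thus enough to prove that, for fixed $L$,
\begin{equation}\label{half}
|S\cap B_n|/|B_n|\to1/2 .
\end{equation}
Passing to subsequences, we may assume that $q_n\to p_*\in\partial S$ and that, in the coordinates of Section \ref{drop}, all $q_n$ lie on the same graph. By symmetry we take $q_n=x_n+ig_+(x_n)$.

Suppose that $p_*$ is singular, of type $\nu$. Since $p\in\partial^*S$ and $\nu>2$, we have $n^{1/\nu}|x_n|\asymp n^{1/\nu}|q_n|\to\infty$. Together with \eqref{width}, this gives
\[
|x_n|/r_n\to\infty,\qquad (g_+(x_n)-g_-(x_n))/r_n\to\infty .
\]
As $g_-$ is Lipschitz, for large $n$ the disk $B_n$ misses the line $x=0$ and lies above the graph of $g_-$.

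Whether $p_*$ is singular or regular, we conclude that $S\cap B_n=B_n\cap\{y\le g_+(x)\}$ for large $n$. The graph of $g_+$ passes through the center of $B_n$, and its slope in $B_n$ tends uniformly to $g_+'(0)=0$. This proves \eqref{half}. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $|p_n-p_*|\le Kn^{-1/\nu}$, where $K>0$ and $p_*$ is singular of type $\nu$. Since $\nu>2$, for fixed $L$ and large $n$ we have $A_n\subset D(p_*,2Kn^{-1/\nu})$. By \eqref{width}, each vertical section of $S\cap A_n$ then has length $O(n^{-1/2})=O(r_n)$. Hence $|S\cap A_n|=O(Lr_n^2)$, the area ratio in \eqref{area} is $O(1/L)$, and $D(\calF,p)=0$. \qed

\section{Concluding remarks: analyticity and the boundary}

\subsection{Where analyticity is used}
The proof of Theorem \ref{T5} uses only \eqref{frost} and the bound $d\sigma\le M\,dA$. Real-analyticity serves solely to describe $\partial S$. For a $C^2$-smooth potential with $\Delta Q>0$ on $S$, the same proofs therefore give Theorem \ref{T2}, and also Theorem \ref{T3} if the boundary is $C^1$-smooth. This possibility was raised in \cite[Section 6.1]{A}.

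\subsection{Sakai's regularity theorem}\label{sak}
For completeness, we deduce the description in Section \ref{drop} from the main result of \cite{Sa}. The deduction is standard; compare \cite[Section 6.3]{A} and \cite{LM}.

\begin{sakai}
Let $V\subset\C$ be open and let $0$ be a non-isolated point of $\partial V$. Suppose that, near $0$, there is a function $s$ which is continuous on $\overline V$, holomorphic in $V$, and equal to $\bar\zeta$ on $\partial V$. Then one of the following holds in a neighbourhood of $0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V$ is one side of a regular real-analytic arc.
\item The complement of $V$ is contained in such an arc.
\item $V$ has two components, each of which is one side of a regular real-analytic arc. The two arcs are distinct, and tangent at $0$.
\item $\partial V$ is a simple arc with a cusp at $0$, where $V$ has opening angle $2\pi$. The arc is the image of a real interval under a holomorphic function with a zero of order two at $0$.
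\end{enumerate}
\end{sakai}

Take $V=\C\setminus S$ and $p_*=0$. Write $Q(\zeta)=\tilde Q(\zeta,\bar\zeta)$ with $\tilde Q$ holomorphic near $(0,0)$. Since $\partial_1\partial_2\tilde Q(0,0)=\Delta Q(0)\ne0$, the implicit function theorem provides a holomorphic function $W$ near $(0,\partial Q(0))$ such that $W(\zeta,\partial Q(\zeta))=\bar\zeta$. By \eqref{frost} we have $\partial\eqpot=\partial Q$ on $S$. Also, $\partial\eqpot$ is continuous, and holomorphic off $S$. So $s(\zeta)=W(\zeta,\partial\eqpot(\zeta))$ has the required properties.

As the support of an absolutely continuous measure, $S$ has positive area in every neighbourhood of $0$. Hence $0$ is not isolated in $\partial V$, and case (b) cannot occur. Case (a) is a regular point. In case (c), after a rotation, the two components are $\{y>g_+(x)\}$ and $\{y<g_-(x)\}$. The function $g_+-g_-$ is real-analytic, nonnegative and not identically zero. It therefore vanishes to an even order $2k$, and \eqref{width} holds with $\nu=4k$.

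In case (d), a rotation and a real-analytic change of parameter bring the arc to the form $t\mapsto t^2+ih(t)$, where $h(t)=O(t^3)$ is real-analytic. Then $S$ is the region between the $C^1$-graphs $y=h(\pm\sqrt x)$, $x\ge0$. The arc is simple, so $h$ is not even. If $t^\nu$ is the lowest odd power in its Taylor series, then $\nu\ge3$ and $|h(\sqrt x)-h(-\sqrt x)|\asymp x^{\nu/2}$, which is \eqref{width}.

\end{document}
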